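\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{\bf Remark}

\def\hY{\hat{Y}}
\def\hy{\hat{y}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\uu{\mathbf{u}}
\def\ux{\mathbf{x}}
\def\uz{\mathbf{z}}
\def\ug{\mathbf{g}}
\def\uo{\mathbf{o}}
\def\uhy{\mathbf{\hat{y}}}
\def\bQ{\mathbf{Q}}
\def\bU{\mathbf{U}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bhY{\mathbf{\hat{Y}}}
\def\PP{\mathbb{P}}

\begin{document}
\title{Slepian-Wolf Coding Over Relay Networks\\ by Exact Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
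\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Yassaee and Aref on multicasting correlated sources over a cooperative relay network, a theorem which contains the noisy network coding bound. Each node draws its channel input and its compressed observation by an \emph{exponential race}. The signals in the network then have exactly the prescribed i.i.d.\ distribution, and with high probability each draw falls in a sparse random set that the destinations know in advance. This set acts as a Slepian-Wolf bin, so the error analysis is a single count. No covering lemma, Markov lemma or joint typicality lemma is used, and there are no compression rates to eliminate. Beyond elementary properties of entropy, the proof needs only the weak law of large numbers, the union bound and one integral. It covers the full statement, with time sharing and any number of sources, relays and destinations.
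\end{abstract}

\section{Introduction}
Suppose that several stations each record part of one physical process, and that some of them need the complete record. The stations share a noisy medium, in which each of them may transmit, listen and relay for the others. This leads to the following question:\par
\emph{If the nodes in $\cA$ observe correlated sources $U_{\cA}$, when can the network deliver all of these sources to every node in a set $\cD$ with vanishing probability of error?}\par

For noiseless links to one receiver, the answer is the theorem of Slepian and Wolf (SW) \cite{sw}, which Cover proved by random binning \cite{cover}. Tuncel \cite{tuncel} solved the problem for a broadcast channel with side information. For arbitrary discrete memoryless networks, Yassaee and Aref \cite[Theorem 2]{ya} obtained a sufficient condition by extending compress-and-forward \cite{ceg}. They analyze one sliding window decoder for each ordered partition of the nodes. They then merge the resulting regions by a covering theorem for sub-modular polytopes, and remove surplus constraints by induction.\par

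For independent messages, the same condition is the noisy network coding bound of Lim, Kim, El Gamal and Chung \cite{nnc}. Their proof sends one long message in every block and decodes all blocks jointly. It adapts readily to correlated sources, and it is the simplest earlier proof known to us. It still rests on three substantial lemmas about strongly typical sequences \cite{egk}: the covering lemma, the Markov lemma and the joint typicality lemma. Proofs by backward decoding \cite{wx,hk} use the same kind of quantization codebooks and require extra termination blocks. The bound also follows from the general coding theorem of Lee and Chung \cite{lc}. For a single relay, Yassaee, Aref and Gohari \cite{osrb} proved it by random binning and approximation in total variation.\par

In this paper, we prove the theorem of \cite{ya} without quantization codebooks. A node samples $X_v$ and $\hY_v$ from their prescribed conditional distributions, using a public table of exponential random variables. Since the sampling is exact, the true sequences are typical by the law of large numbers. Moreover, the table entry of the sampled sequence is very small, whereas an entry in a table that was never consulted is unlikely to be small. A destination therefore lists the typical explanations of what it has seen, and discards those having a large entry. The analysis of this test is Cover's count for SW coding.\par

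Several ingredients are borrowed. The exponential race is classical. It is the finite case of the Poisson functional representation of Li and El Gamal \cite{sfrl}, which Li and Anantharam \cite{pml} developed into a replacement for covering and packing arguments. Liu and Li \cite{ll} run such a race at each node of an acyclic network, and decode by iterated refinement of a posterior distribution. Testing a winning entry for smallness is familiar from the watermarking of language models \cite{wm}. The view of shared randomness as an SW bin index comes from \cite{osrb}, and the rates $R_v$ in \eqref{eq:R} already appear in \cite{ya}. Joint decoding of one long block, with errors classified by the nodes that can distinguish them, is taken from \cite{acly,adt,nnc}. Our contribution is to observe that a thresholded race realizes $R_v$ as an actual binning rate, and that the whole theorem then follows from first principles.\par

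Section \ref{sec:pre} collects the definitions and the elementary facts that we use. Section \ref{sec:main} states and proves the theorem. Section \ref{sec:cmp} compares the proof with that of \cite{nnc}, and Section \ref{sec:con} contains closing comments.

\section{Preliminaries and Definitions}\label{sec:pre}
\subsection{Notation}
All alphabets are finite, and entropies are in bits. The set of nodes is $\cV=\{1,\dots,V\}$, and $\cW^C=\cV\backslash\cW$. For random variables we write $X_{\cW}=(X_v:v\in\cW)$, and for rates $R_{\cW}=\sum_{v\in\cW}R_v$. Boldface letters are sequences, and the subscript $[b]$ refers to block $b$. A probability mass function (p.m.f.) evaluated at sequences means the product over their coordinates.

\subsection{Typical Sets}
Let $(G_{\cV},O)$ be random variables and let $\epsilon>0$. Define $T_\epsilon^m(G_{\cV}|O)$ as the set of tuples $(\ug_{\cV},\uo)$ of length-$m$ sequences that have positive probability and satisfy
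\[
\forall\cW\subseteq\cV:\quad p(\ug_{\cW}|\ug_{\cW^C},\uo)\ge 2^{-m(H(G_{\cW}|G_{\cW^C}O)+\epsilon)}.
\]
We omit $O$ when it is constant. This set has two properties.
\begin{itemize}
\item[(T1)] An i.i.d.\ sample belongs to it with probability tending to one as $m\to\infty$, by the weak law of large numbers.
\item[(T2)] At most $2^{m(H(G_{\cW}|G_{\cW^C}O)+\epsilon)}$ of its elements share a given $(\ug_{\cW^C},\uo)$, because their conditional probabilities sum to at most one.
\end{itemize}

\subsection{Exponential Races}
Let $P$ be a p.m.f.\ on a finite set $\cK$, and let the \emph{entries} $E(a)$, $a\in\cK$, be independent exponential random variables of mean one. The \emph{winner} of the race $(E,P)$ is the element of the support of $P$ that minimizes $E(a)/P(a)$. Ties have probability zero and are broken in a fixed order. The following fact is standard.
\begin{lemma}\label{le:race}
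If $P(a)>0$ and $t\ge0$, then
\[
\PP[a\text{ wins}]=P(a),\qquad \PP[E(a)>t\mid a\text{ wins}]=e^{-t/P(a)}.
\]
\end{lemma}
\begin{IEEEproof}
Conditioning on $E(a)=s$ gives
\[
\PP[a\text{ wins},\,E(a)>t]=\int_t^\infty e^{-s}\prod_{a'\ne a}e^{-sP(a')/P(a)}\,ds=\int_t^\infty e^{-s/P(a)}\,ds=P(a)e^{-t/P(a)}.
\]
The case $t=0$ is the first assertion, and dividing by $P(a)$ gives the second.
\end{IEEEproof}

\subsection{System Model}
We use the model of \cite{ya}. The network is a memoryless channel $p(y_{\cV}|x_{\cV})$. We realize its output at each time as a function of the current input and an independent noise variable. The sources are i.i.d.\ with p.m.f.\ $p(u_{\cA})$, where $\cA\subseteq\cV$, and $U_v$ is constant for $v\notin\cA$. The destinations form a set $\cD\subseteq\cV$, which may meet $\cA$.
\begin{definition}\label{def:rel}
In a code for $s$ source symbols and $r$ channel uses, the input of node $v$ at time $t$ is a function of $(U_v^s,Y_v^{t-1})$, and each $d\in\cD$ estimates $U_{\cA}^s$ by a function of $(U_d^s,Y_d^r)$. The sources can be \emph{reliably multicast} if there is a sequence of codes with $s\to\infty$ and $r/s\to1$ along which the error probability of every destination tends to zero.
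\end{definition}

\section{Sufficient Conditions for Reliable Multicasting}\label{sec:main}
We now state the result to be proved.
\begin{theorem}[Yassaee and Aref {\cite[Theorem 2]{ya}}]\label{thm:main}
Let $Q$ and $\hY_{\cV}$ be auxiliary random variables, with joint p.m.f.
\begin{equation}\label{eq:dist}
p(q)p(u_{\cA})\Big[\prod_{v\in\cV}p(x_v|q)p(\hy_v|x_v,y_v,q)\Big]p(y_{\cV}|x_{\cV}).
\end{equation}
Suppose that every non-empty $\cS\subseteq\cA$ satisfies
\begin{equation}\label{eq:main}
H(U_{\cS}|U_{\cA\backslash\cS})<\min_{d\in\cD\backslash\cS}\ \min_{\cS\subseteq\cW\subseteq\cV\backslash\{d\}}
\big[I(X_{\cW};Y_d\hY_{\cW^C\backslash\{d\}}|X_{\cW^C}Q)-I(Y_{\cW};\hY_{\cW}|X_{\cV}Y_d\hY_{\cW^C\backslash\{d\}}Q)\big].
\end{equation}
Then $U_{\cA}$ can be reliably multicast to $\cD$.
\end{theorem}

Call a triple $(\cS,\cW,d)$ \emph{admissible} if it occurs in \eqref{eq:main}, that is, if $\emptyset\ne\cS\subseteq\cA\cap\cW$ and $d\in\cD\backslash\cW$. Put
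\begin{equation}\label{eq:R}
Z_v=(X_v,\hY_v),\qquad R_v=H(X_v|Q)+H(\hY_v|X_vY_vQ).
\end{equation}
The coding argument is most natural in the following SW form, which we prove in Subsection \ref{sub:code}.
\begin{lemma}\label{le:sw}
The sources can be reliably multicast if every admissible triple satisfies
\begin{equation}\label{eq:sw}
H(U_{\cS}|U_{\cS^C})+H(Z_{\cW}|Z_{\cW^C}Y_dQ)<R_{\cW}.
\end{equation}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Fix an admissible triple and let $O=(Y_d,\hY_{\cW^C\backslash\{d\}})$. By the chain rule, and since conditioning cannot increase entropy,
\begin{align*}
R_{\cW}&\ge H(X_{\cW}|X_{\cW^C}Q)+H(\hY_{\cW}|X_{\cV}Y_{\cW}OQ),\\
H(Z_{\cW}|Z_{\cW^C}Y_dQ)&\le H(X_{\cW}|X_{\cW^C}OQ)+H(\hY_{\cW}|X_{\cV}OQ).
\end{align*}
Subtracting shows that $R_{\cW}-H(Z_{\cW}|Z_{\cW^C}Y_dQ)$ is at least the bracket in \eqref{eq:main}. Hence \eqref{eq:sw} holds, and Lemma \ref{le:sw} applies.
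\end{IEEEproof}

\subsection{Slepian-Wolf coding by exact sampling (Proof of Lemma \ref{le:sw})}\label{sub:code}
Choose $\gamma>0$ such that each of the finitely many inequalities \eqref{eq:sw} holds with a margin of at least $\gamma$. Fix $\epsilon=\gamma/(4V+4)$ and an integer $B>2R_{\cV}/\gamma$. We send the source sequences $\bU_{\cV}$, of length $nB$, in $B$ blocks of $n$ channel uses. Only $n$ tends to infinity.

\subsubsection*{Code generation}
Draw i.i.d.\ time-sharing sequences $\bQ_{[1]},\dots,\bQ_{[B]}$ of length $n$ from $p(q)$. A \emph{history} of node $v$ of \emph{depth} $b$, $0\le b\le B$, is any string
\[
h=(\uu_v,\uz_{v,[1]},\dots,\uz_{v,[b]}),\qquad \uu_v\in\cU_v^{nB},\quad \uz_{v,[j]}\in\cX_v^n\times\hat{\cY}_v^n .
\]
For each node $v$ and each of its histories $h$, draw a \emph{table} with entries $E_{v,h}(\ux)$ and $F_{v,h}(\ux,\uhy)$, where $\ux\in\cX_v^n$ and $\uhy\in\hat{\cY}_v^n$. All entries are independent exponential random variables of mean one. The tables and the time-sharing sequences are drawn independently of each other, of the sources and of the noise. They form the code, which all nodes know.

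Let $\alpha_v=2^{-n(H(X_v|Q)-\epsilon)}$ and $\beta_v=2^{-n(H(\hY_v|X_vY_vQ)-\epsilon)}$, and define the \emph{bin} of $h$ by
\[
\cB_{v,h}=\{(\ux,\uhy):E_{v,h}(\ux)\le\alpha_v,\ F_{v,h}(\ux,\uhy)\le\beta_v\}.
\]
Since $1-e^{-t}\le t$, every fixed $\uz$ satisfies
\begin{equation}\label{eq:bin}
\PP[\uz\in\cB_{v,h}]\le\alpha_v\beta_v=2^{-n(R_v-2\epsilon)}.
\end{equation}

\subsubsection*{Encoding at node $v$}
The node starts with the history $(\bU_v)$. In block $b$, holding a history $h$ of depth $b-1$, it acts as follows.
\begin{enumerate}
\item It transmits the winner $\bX_{v,[b]}$ of the race $\big(E_{v,h}(\cdot),\,p_{X_v|Q}(\cdot|\bQ_{[b]})\big)$, and receives $\bY_{v,[b]}$.
\item It finds the winner $\bhY_{v,[b]}$ of the race $\big(F_{v,h}(\bX_{v,[b]},\cdot),\,p_{\hY_v|X_vY_vQ}(\cdot|\bX_{v,[b]},\bY_{v,[b]},\bQ_{[b]})\big)$, and appends $\bZ_{v,[b]}=(\bX_{v,[b]},\bhY_{v,[b]})$ to $h$.
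\end{enumerate}

\subsubsection*{Decoding at node $d$}
A \emph{candidate} $(\uu_{\cV},\uz_{\cV,[1]},\dots,\uz_{\cV,[B]})$ consists of one history of depth $B$ for each node. The \emph{true} candidate is the one produced by the encoders. A candidate \emph{survives} if, for all $v$ and $1\le b\le B$, its symbol $\uz_{v,[b]}$ lies in the bin of the preceding history $(\uu_v,\uz_{v,[1]},\dots,\uz_{v,[b-1]})$.

After block $B$, node $d$ forms the list $\cL_d$ of candidates whose component at $d$ is its own history and which satisfy
\[
\uu_{\cV}\in T_\epsilon^{nB}(U_{\cV}),\qquad(\uz_{\cV,[b]},\bY_{d,[b]},\bQ_{[b]})\in T_\epsilon^n(Z_{\cV}|Y_dQ)\quad\text{for }1\le b\le B.
\]
It outputs $\uu_{\cA}$ from the first survivor in $\cL_d$, in some fixed order, or a default value if there is none.

\subsubsection*{Error Probability Analysis}
Let the \emph{run} be
\[
\Omega=\big(\bU_{\cV},\ (\bQ_{[b]},\bX_{\cV,[b]},\bY_{\cV,[b]},\bhY_{\cV,[b]})_{b=1}^B\big).
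\]
It determines the true candidate and the lists $\cL_d$. A history of node $v$ is \emph{visited} if it is a prefix of the true history of $v$. All probabilities include the randomness of the code.

\begin{lemma}\label{le:run}
The run has the following properties.
\begin{itemize}
\item[(a)] It consists of $nB$ i.i.d.\ samples from \eqref{eq:dist}.
\item[(b)] Given $\Omega$, the tables of the unvisited histories are independent and have their original distribution.
\item[(c)] The true candidate survives with probability tending to one.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Fix a value $\omega$ of the run. It specifies which entries and which p.m.f.\ are used in each of the $2VB$ races. Following the encoders in time order, we see that $\Omega=\omega$ if and only if all of these events occur:
\begin{itemize}
\item the sources and the time-sharing sequences take the values listed in $\omega$;
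\item in each block, the noise maps the inputs listed in $\omega$ to the outputs listed in $\omega$;
\item each race specified by $\omega$ is won by the sequence listed in $\omega$.
\end{itemize}
No two of these races share an entry, because different blocks use histories of different depths. Thus the events depend on disjoint families of independent random variables. Multiplying their probabilities, with Lemma \ref{le:race} for the races, gives (a). None of the events involves an unvisited table, which gives (b).

For (c), let $h$ be the true history of node $v$ of depth $b-1$. By the same independence and Lemma \ref{le:race},
\[
\PP\big[E_{v,h}(\bX_{v,[b]})>\alpha_v\,\big|\,\Omega\big]=\exp\big(-\alpha_v/p(\bX_{v,[b]}|\bQ_{[b]})\big).
\]
By (a) and the weak law of large numbers, $\alpha_v/p(\bX_{v,[b]}|\bQ_{[b]})\ge2^{n\epsilon/2}$ with probability tending to one. Hence $\PP[E_{v,h}(\bX_{v,[b]})>\alpha_v]\to0$. The same argument, with $\beta_v$ and $p(\bhY_{v,[b]}|\bX_{v,[b]},\bY_{v,[b]},\bQ_{[b]})$, gives $\PP[F_{v,h}(\bZ_{v,[b]})>\beta_v]\to0$. A union bound over the $2VB$ races proves (c).
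\end{IEEEproof}

Fix $d\in\cD$. By (a), (c) and (T1), the true candidate is a survivor in $\cL_d$ with probability tending to one. It remains to bound the probability that some candidate in $\cL_d$ with $\uu_{\cV}\ne\bU_{\cV}$ survives.

Condition on $\Omega$, so that $\cL_d$ is a fixed set. For such a candidate, let $\cW_b$ be the set of nodes at which its prefix of depth $b$ differs from the true one, and call $(\cW_0,\dots,\cW_B)$ its \emph{pattern}. Then
\[
\emptyset\ne\cW_0\subseteq\cA,\qquad\cW_0\subseteq\cW_1\subseteq\dots\subseteq\cW_B\subseteq\cV\backslash\{d\},
\]
so each triple $(\cW_0,\cW_b,d)$ is admissible.

Fix a pattern. A candidate with this pattern has the true $\uu_v$ for $v\notin\cW_0$, and the true $\uz_{v,[b]}$ for $v\notin\cW_b$. By (T2) and then \eqref{eq:sw}, the number of these candidates in $\cL_d$ is at most
\begin{equation}\label{eq:count}
2^{nB(H(U_{\cW_0}|U_{\cW_0^C})+\epsilon)}\prod_{b=1}^B2^{n(H(Z_{\cW_b}|Z_{\cW_b^C}Y_dQ)+\epsilon)}\le\prod_{b=1}^B2^{n(R_{\cW_b}-\gamma+2\epsilon)}.
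\end{equation}
For $v\in\cW_{b-1}$, the symbol $\uz_{v,[b]}$ is tested against the bin of an unvisited history, and different pairs $(v,b)$ use different tables. Ignoring all other tests, we conclude from (b) and \eqref{eq:bin} that each of these candidates survives with conditional probability at most
\begin{equation}\label{eq:prob}
\prod_{b=1}^B2^{-n(R_{\cW_{b-1}}-2V\epsilon)}.
\end{equation}
The product of \eqref{eq:count} and \eqref{eq:prob} telescopes. Since $(2V+2)\epsilon=\gamma/2$, it equals $2^{n(R_{\cW_B}-R_{\cW_0}-B\gamma/2)}$. There are at most $2^{V(B+1)}$ patterns, and every $R_v$ is non-negative, so
\[
\PP[\text{some candidate in $\cL_d$ with $\uu_{\cV}\ne\bU_{\cV}$ survives}\mid\Omega]\le2^{V(B+1)}\,2^{-n(B\gamma/2-R_{\cV})}.
\]
This bound does not depend on $\Omega$, and it tends to zero by the choice of $B$.

Therefore the sum of the error probabilities of all destinations, averaged over the code, tends to zero. For each $n$, fix a realization of the code for which this sum is at most its average. The encoders and decoders are then deterministic functions of the form required by Definition \ref{def:rel}, with $r=s=nB$. This proves Lemma \ref{le:sw}, and with it Theorem \ref{thm:main}.\hfill$\blacksquare$

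\begin{remark}
The SW form obtained in \cite[Lemma 5]{ya} also constrains the sets $\cW$ that contain no source, and a separate induction is needed there to discard them. As in \cite{nnc}, such sets never arise here, because every $\cW_b$ contains $\cW_0$.
\end{remark}

\section{Comparison with Noisy Network Coding}\label{sec:cmp}
Like the proof in \cite{nnc}, the proof above avoids the ordered partitions and polytopes of \cite{ya}. It also removes the following steps of \cite{nnc} (see also \cite[Ch.~18]{egk}).
\begin{enumerate}
\item \emph{Finding a quantization codeword.} That search can fail, and the covering lemma is needed to show that it rarely does. A race always has a winner.
\item \emph{Showing that the true sequences are jointly typical.} Codewords selected by typicality searches are not i.i.d.\ with the observations. With several relays, their joint typicality requires the Markov lemma \cite[Ch.~12]{egk}, the most delicate of the three lemmas. Here the run is exactly i.i.d.
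\item \emph{Bounding the chance that false codewords look typical.} This requires the joint typicality lemma, applied to the superimposed codebooks of many nodes. Here typicality is decided once the run is fixed, and the only estimate for a false candidate is $1-e^{-t}\le t$.
\item \emph{Eliminating the compression rates.} The present scheme has no compression indices, and hence no auxiliary rates.
\end{enumerate}
The work that replaces these steps is contained in Lemmas \ref{le:race} and \ref{le:run}, both proved in full above. In particular, we use neither the Poisson matching and refinement lemmas of \cite{pml,ll} nor the approximation theorem of \cite{osrb}.

\section{Conclusions}\label{sec:con}
We showed that the multicast theorem of Yassaee and Aref follows from the counting argument for SW coding once the nodes sample their sequences by exponential races. The races give the network its prescribed distribution, and at the same time they bin the pair $(X_v,\hY_v)$ at rate $H(X_v|Q)+H(\hY_v|X_vY_vQ)$. The gain is in the proof only. Like the scheme of \cite{nnc}, ours uses the whole source block from the start and decodes at the end. Definition \ref{def:rel} allows this, but the sliding window scheme of \cite{ya} has a smaller decoding delay.

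\end{document}
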